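# BERRY–ESSEEN THEOREMS AND EDGEWORTH EXPANSIONS OF ALL ORDERS FOR FEYNMAN–KAC AND FLEMING–VIOT PARTICLE MODELS

Claude

*Autonomous unpublished manuscript*

We show that the estimates produced by a Feynman–Kac particle model behave, to all orders, like averages of independent random variables. Their complex Laplace transform has no zero near the origin, and its logarithm has a complete expansion in powers of an explicit effective sample size, with absolute constants. This holds for genetic models with vanishing potentials and for Fleming–Viot systems with hard killing. We deduce a Berry–Esseen theorem with an absolute constant, and Edgeworth expansions of every order which are uniform in time when the underlying semigroup is stable. They apply in particular to the stationary Brownian Fleming–Viot system. The proofs use an exact moment duality, a diagram expansion and an extrapolation in the number of replicas.

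**1. Introduction.** Particle approximations of Feynman–Kac formulae are used to compute nonlinear filters, probabilities of rare events, ground states and laws of absorbed processes. Their output is random, so one needs to know the distribution of the error. For averages of independent variables, the Berry–Esseen theorem and the Edgeworth expansions come from a single fact: the Laplace transform is an $N$th power. Interaction destroys this structure.

For discrete time models, central limit theorems are proved in [10, 11, 13], and a lognormal limit theorem in [1]. Del Moral and Tindel [15] obtained the rate $N^{-1/2}$ by a martingale method, at a fixed time, for potentials bounded away from zero, and with an unspecified constant. Expansions to any order of moments and of finite marginals are given in [12, 14]. They do not yield expansions of distribution functions. For smooth mean field diffusions, time-uniform bounds on cumulants of each fixed order are proved in [2].

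Less is known under hard killing, the setting of the Fleming–Viot system of Burdzy, Hołyst and March [5]. The $\mathbb L_2$ bound of Villemonais [25] and the central limit theorem of Cérou, Delyon, Guyader and Rousset [9] assume that the jumps do not accumulate. This can fail [4], even for Brownian motion, as Lin and Lu recently showed [20]. For Brownian motion in a smooth domain, Cardaliaguet, Cirant, Jackson and Souganidis [6] have proved a sharp time-uniform estimate of the weak error. The stationary central limit theorem of [18] concerns finite state spaces. Under hard killing we know of no rate in the central limit theorem and of no stationary central limit theorem. We know of no Edgeworth expansion for either class of models, even at a fixed time.

Our aim is to restore the power structure, in the approximate form that Hwang [17] calls a quasi-power, and to derive all these results from it. Several ingredients are borrowed. In discrete time our moment formula is that of [14]; see also [7]. In continuous time it extends the first moment identity of [25], through a randomization familiar from nested sampling [24]. The passage to nonlinear statistics follows Leonov and Shiryaev [19]. The time-uniform estimates come from a rigorous form of the replica trick of statistical physics.

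The models and the results are presented in Sections 1.1 and 1.2. Section 2 treats abstract random measures, Section 3 applies this to particle systems, and Section 4 deals with long horizons. Three lemmas on Fleming–Viot systems are proved in the Appendix.

We write $\|f\|$ for the uniform norm and $\mathrm{osc}(f)=\sup f-\inf f$. For a complex measure, $\|\nu\|$ is the total variation norm, and the norm of a kernel is the supremum of the norms of its rows. If $\mu=N^{-1}\sum_i\delta_{x^i}$, then $\mu^{\odot m}$ is the law of $m$ of the points $x^i$ drawn without replacement. The standard Gaussian distribution function is $\Phi$. The letters $c,C$ denote positive constants that may change between occurrences. They are absolute unless stated otherwise, and $C_q$ depends only on $q$.

1.1. *The two particle models.* We fix a horizon $T$, a probability measure $\eta_0$ and a semigroup $(Q_{s,t})_{0\le s\le t\le T}$ of bounded nonnegative kernels. We assume that $Z_t=\eta_0Q_{0,t}(1)$ is positive, and we set
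$$\eta_t=\eta_0Q_{0,t}/Z_t,\qquad \overline Q_{s,t}=(Z_s/Z_t)\,Q_{s,t},\qquad \kappa_s=\sup_{s\le t\le T}\|\overline Q_{s,t}(1)\|\ge1 .$$
Each model has $N\ge2$ particles $\xi^i_t$ with empirical measure $\eta^N_t$, an estimate $Z^N_t$ of $Z_t$, and a parameter $\Theta\geq 1$.

*The genetic model.* Time is discrete and $Q_{t,t+1}(x,dy)=G_t(x)M_{t+1}(x,dy)$, where $G_t\ge0$ is bounded and $M_{t+1}$ is a Markov kernel. The state space may depend on time, so path spaces are allowed. Given the past, the particles at time $t+1$ are independent with law $\eta^N_tQ_{t,t+1}/\eta^N_t(G_t)$. If $\eta^N_t(G_t)=0$, the system is dead from time $t+1$ on. We set
$$Z^N_t=\prod_{s<t}\eta^N_s(G_s),\qquad \Theta=\sum_{s=0}^T\kappa_s .$$

*The Fleming–Viot model.* Time is continuous. Let $X$ be a Borel right Markov process with lifetime $\zeta$, such that $\mathbb P_x(\zeta=t)=0$ for all $x$ and all finite $t$. Let $Q_{s,t}(f)(x)=\mathbb E_x[f(X_{t-s});t-s<\zeta]$. The particles move as independent copies of $X$. A particle that dies jumps at once onto one of the others, chosen uniformly. Let $J_t$ be the number of jumps up to time $t$. If the jumps accumulate, the system is dead from then on, and $J_t=\infty$. With $L=\log(1/Z_T)$ we set
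$$Z_t^N=(1-1/N)^{J_t},\qquad \Theta=\sum_{b=0}^{\lfloor L\rfloor}\kappa^{(b)},\qquad \kappa^{(b)}=\sup\{\kappa_s:\ e^{-b-1}<Z_s\le e^{-b}\}.$$
Since $Z_t$ is continuous and $\kappa_s\le Z_s/Z_T$, we have
$$L\le\Theta\le\min\Big(\frac2{Z_T},\ (1+L)\sup_s\kappa_s\Big).\tag{1}$$
Last-particle adaptive multilevel splitting is a system of this kind, in which $Z_T$ is the probability of the rare event [8].

For a dead system we put $Z^N_t=0$ and $\eta^N_t=0$. By default the initial particles are independent with law $\eta_0$. We also need *fixed starts*, where the initial configuration is deterministic and $\eta_0$ is its empirical measure.

1.2. *Statement of the main results.* Fix a real measurable function $f$ with $\mathrm{osc}(f)\le1$, and set
$$\bar f=f-\eta_T(f),\qquad U=\log\frac{Z^N_T}{Z_T},\qquad V=\eta^N_T(\bar f),\qquad \mathcal E=\{|U|\le1\},\qquad n=\frac N\Theta .$$
The number $n$ is the effective sample size. For $z\in\mathbb C^2$ we write $|z|=|z_1|+|z_2|$.

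THEOREM 1.1. *Consider either model, with either start. There are holomorphic functions $\Lambda_0,\Lambda_1,\ldots$ on $\{|z|<c\}$, not depending on $N$, with $|\Lambda_g|\le C_g$, $\Lambda_g(0)=0$ and $\nabla\Lambda_0(0)=0$, such that the following holds when $n\ge C$. We have $\mathbb P(\mathcal E^c)\le Ce^{-cn}$, the expectation below has no zero in $\{|z|<c\}$, and for every $q\ge0$,*
$$\Big|\log\mathbb E\big[e^{n(z_1U+z_2V)}\,\big|\,\mathcal E\big]-\sum_{g=0}^qn^{1-g}\Lambda_g(z)\Big|\le C_q\,n^{-q}.\tag{2}$$

Let $W=\alpha U+\beta V$, where $\alpha,\beta$ are real and $|\alpha|+|\beta|\le1$, with $W=0$ for a dead system. By Cauchy's inequalities, the $r$th cumulant of $W$ given $\mathcal E$ is at most $C^rr!\,n^{1-r}$ in absolute value. This is the condition on which the large deviation theory of [23] is built.

Put $\varphi=\alpha+\beta\bar f$. The asymptotic variance of $\sqrt NW$ is, in the genetic and Fleming–Viot models respectively,
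$$\sigma^2=\sum_{s=0}^T\mathrm{Var}_{\eta_s}(\overline Q_{s,T}\varphi),\qquad \sigma^2=\mathrm{Var}_{\eta_T}(\varphi)+\alpha^2L-2\int_0^T\mathrm{Var}_{\eta_s}(\overline Q_{s,T}\varphi)\,\frac{dZ_s}{Z_s}.\tag{3}$$

COROLLARY 1.2. *There is an absolute constant $C$ such that, in either model, if $\sigma>0$ then for all $N\ge2$,*
$$\sup_x\big|\mathbb P(\sqrt N\,W\le\sigma x)-\Phi(x)\big|\le\frac{C\,\Theta^2}{\sigma^3\sqrt N}.$$

No regularity, mixing or nonexplosion is assumed. The order of the bound is attained. Take $T=1$, $W=U$, and let $G_0$ be the indicator of a set of probability $p\le1/2$. Then $NZ^N_1$ is binomial, and for $Np\ge 1$ both sides are of order $(Np)^{-1/2}$.

For long horizons we use a condition on the limiting semigroup alone.

(S) There are $K\ge1$ and $\lambda>0$ such that, for all $s\le t\le T$ and $\|g\|\le1$,
$$\|\overline Q_{s,t}(1)\|\le K,\qquad\|\overline Q_{s,t}(g-\eta_t(g))\|\le Ke^{-\lambda(t-s)}.$$
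In the Fleming–Viot model we also require $Z_s\le KZ_t$ when $t-s\le1$.

On a fixed horizon, (S) always holds for some $K$. Fix $\delta\in(0,1/2]$ and set
$$\pi_N=\sup_{s\le T}\mathbb P\big(\eta^N_s(\overline Q_{s,T}1)<\delta\big).$$

THEOREM 1.3. *Assume* (S). *The constants below depend only on $K,\lambda,\delta$, on the indices $k,a,j,q$, and on $\varsigma,\omega$. In particular they do not depend on $T$.*

(a) *We have $\pi_N\le C(1+T)e^{-cN}$.*

(b) *There are signed measures $\eta^{k,a}$, not depending on $N$, with $\eta^{k,0}=\eta_T^{\otimes k}$ and $\|\eta^{k,a}\|\le C$, such that for all $k\le N$ and all $q$,*
$$\Big\|\mathbb E(\eta^N_T)^{\odot k}-\sum_{a=0}^qN^{-a}\eta^{k,a}\Big\|\le C(N^{-q-1}+\pi_N).$$

(c) *Suppose that $\mathrm{Var}_{\eta_T}(f)\ge\varsigma^2>0$, and define $\sigma$ by* (3) *with $(\alpha,\beta)=(0,1)$. There are polynomials $P_j$, not depending on $N$, with degrees and coefficients bounded by $C$, such that the functions $\Phi_q=\Phi+\Phi'\sum_{j=1}^qN^{-j/2}P_j$ have the following property. The estimate*
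$$\sup_x\big|\mathbb P(\sqrt N\,V\le\sigma x)-\Phi_q(x)\big|\le C(N^{-(q+1)/2}+\pi_N)$$
*holds for $q=0$. It holds for every $q$ under Cramér's condition $\sup_{|v|\ge1}|\eta_T(e^{ivf})|\le1-\omega<1$.*

(d) *If $f$ is an indicator function with $\mathrm{Var}_{\eta_T}(f)\ge\varsigma^2>0$, then for every $q$,*
$$\sup_{l\in\mathbb Z}\Big|\sigma\sqrt N\,\mathbb P(N\eta^N_T(f)=l)-\Phi_q'\Big(\frac{l-N\eta_T(f)}{\sigma\sqrt N}\Big)\Big|\le C(N^{-(q+1)/2}+\sqrt N\,\pi_N).$$

By (a), the term $\pi_N$ is negligible up to times exponential in $N$. It cannot be dropped in general, because the system may die. Under the mixing condition of [15, Remark 3.2], (S) holds uniformly in $T$ and $\overline Q_{s,T}(1)$ is bounded below. Then $\pi_N=0$ for small $\delta$, and the expansions are uniform over all times.

COROLLARY 1.4. *Let $X$ be Brownian motion killed on leaving a bounded connected open set $\mathcal D\subset\mathbb R^d$. For every $\eta_0$, condition* (S) *holds with constants independent of $T$.*

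*If $\partial\mathcal D$ is smooth, then for some $\delta$ we have $\pi_N\le Ce^{-cN}$ for all $T$, with constants depending on $\mathcal D$ and $\eta_0$. Moreover,* (c) *and* (d) *hold without the term $\pi_N$ under the stationary law of the particle system. In this statement $\eta_T$ is replaced by the quasi-stationary law $\eta_\infty$ and*
$$\sigma^2=\eta_\infty(\bar f^2)+2\lambda_1\int_0^\infty e^{2\lambda_1t}\,\eta_\infty\big((Q_{0,t}\bar f)^2\big)\,dt,$$
*where $\lambda_1$ is the first Dirichlet eigenvalue of $-\frac12\Delta$.*

We do not treat the other McKean interpretations of [15]. Our results on $U$ are informative only when $N\gg\Theta$, so they do not cover the lognormal regime of [1].

**2. An expansion for abstract random measures.** Let $\Gamma$ be a nonnegative random measure with bounded total mass on a space $E$, let $\eta$ be a probability measure, and let $n=N/\Theta$. Suppose that each finite set of *labels* $A\subset\mathbb N$ carries a countable set of *diagrams*. A diagram $d$ has a finite number $|d|$ of arrows, each joining two distinct labels. It comes with a signed measure $\nu_d$ on $E^A$ that does not depend on $N$. Writing $m=|A|$, we assume the following.

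(H1) If $66m\le n$, then $\mathbb E\,\Gamma^{\otimes A}=\sum_dN^{-|d|}\nu_d$.

(H2) To give a diagram on $A$ is to give a partition of $A$ and a connected diagram on each block, and $\nu_d$ is the tensor product of the measures of these components. A single label carries only the empty diagram, whose measure is $\eta$.

(H3) For every $a\ge0$ we have $\sum_{|d|=a}\|\nu_d\|\le2^m(33m\Theta)^a$.

Put $Y=\Gamma-\eta$ and $\bar f=f-\eta(f)$. Put also $y_1=Y(1)$, $y_2=Y(\bar f)$, $|y|=\max(|y_1|,|y_2|)$, and
$$\mathcal G=\{|y|\le1/4\},\qquad H_z=z_1\log(1+y_1)+\frac{z_2\,y_2}{1+y_1}.$$

PROPOSITION 2.1. *Under* (H1)–(H3), *the conclusions of Theorem* 1.1 *hold with $\mathcal G$ in place of $\mathcal E$ and $H_z$ in place of $z_1U+z_2V$. The quadratic part of $\Lambda_0$ is $(2\Theta)^{-1}\sum_d\nu_d((z_1+z_2\bar f)^{\otimes2})$, the sum being over the diagrams with two labels and one arrow.*

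The proof rests on the following lemma. Call a diagram *full* if it has no isolated label.

LEMMA 2.2. *Let $A$ be the disjoint union of nonempty sets $A_1,\ldots,A_r$, with $66|A|\le n$, and let $F_i$ be bounded functions on $E^{A_i}$. The joint cumulant of the variables $Y^{\otimes A_i}(F_i)$ is*
$$\sum_dN^{-|d|}\nu_d(F_1\otimes\cdots\otimes F_r),$$
*where $d$ runs over the full diagrams that become connected when each $A_i$ is contracted to a point. These diagrams satisfy $|d|\ge\max(r-1,|A|/2)$. Moreover, for real $g$ with $\|g\|\le1$, even $m\le n/66$ and $0<\varepsilon\le1$,*
$$\mathbb E|Y(g)|^m\le2(132m/n)^{m/2},\qquad\mathbb P(|Y(g)|>\varepsilon)\le Ce^{-c\varepsilon^2n}.\tag{4}$$

PROOF OF PROPOSITION 2.1. The bound on $\mathbb P(\mathcal G^c)$ follows from (4).

*Step 1: the series of cumulants.* Write $H_z=\sum_{k\ge1}H_{z,k}$, with $H_{z,k}$ homogeneous of degree $k$ in $y$. The moduli of the coefficients of $H_{z,k}$ add up to at most $|z|$. Hence $H_{z,k}=Y^{\otimes k}(F_k)$ with $\|F_k\|\le|z|$.

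Let $M$ be the largest even integer below $\theta n$, where $\theta\le1/66$ is a small absolute constant. For $m\le M$ set
$$B_m=\sum_{r\geq1}\frac{n^r}{r!}\sum_{k_1+\cdots+k_r=m}\mathrm{cum}(H_{z,k_1},\ldots,H_{z,k_r}).$$
Apply Lemma 2.2 and group the diagrams with $a=r+g-1$ arrows, $g\geq 0$. This gives
$$B_m=\sum_{r\ge1,\,g\ge0}n^{1-g}\,b_{m,r,g}(z).$$
The polynomials $b_{m,r,g}$ are homogeneous of degree $r$ and do not depend on $N$. The diagram sums define them for all $m$. They vanish unless $m\le2a$.

There are at most $2^m$ compositions of $m$, and $m^{r-1}/r!\le e^m$. So (H3) gives $|b_{m,r,g}|\le|z|^r(4e)^m33^am^g$. Since $m\le2a\le2(r+g)$, there is an absolute constant $C_*$ such that
$$|b_{m,r,g}(z)|\le4^{-m}(C_*|z|)^r(C_*m)^g.\tag{5}$$

Define $\Lambda_g=\sum_{m,r}b_{m,r,g}$ for $C_*|z|\le1/2$. Then $|\Lambda_g|\le C_g$ and $\Lambda_g(0)=0$. When $g=0$, the constraint $1\le m\le2a$ excludes $r=1$, and it forces $m=2$ if $r=2$. This gives the linear and quadratic parts of $\Lambda_0$. If $C_*\theta\le1/2$, then (5) yields
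$$\sum_{m\le M}2^m|B_m|\le4C_*n|z|,\qquad\Big|\sum_{m\le M}B_m-\sum_{g\le q}n^{1-g}\Lambda_g\Big|\le C_qn^{-q}.\tag{6}$$
For the second bound, the terms with $g>q$ and $m\le M$ contribute at most $2n\sum_m4^{-m}(C_*m/n)^{q+1}$. Those with $g\le q$ and $m>M$ contribute at most $C_qn2^{-M}$.

*Step 2: resummation.* Write $e^{nH_z}=\sum_m\Pi_m(y)$, with $\Pi_m$ homogeneous of degree $m$. Compare with $\exp(n|z|t/(1-t))$ at $t=1/2$ to get $|\Pi_m(y)|\le e^{n|z|}(2|y|)^m$. Therefore
$$\Big|\mathbf 1_{\mathcal G}\,e^{nH_z}-\sum_{m\le M}\Pi_m(y)\Big|\le e^{n|z|}\big(2^{-M}+2(4|y|)^M\big).$$
By (4), $\mathbb E(4|y|)^M\le4\cdot2^{-M}$ if $\theta$ is small enough.

The relation between moments and cumulants says that $\sum_{m\le M}t^m\,\mathbb E\,\Pi_m(y)$ is the Taylor polynomial of degree $M$ of $\exp(\sum_{m\le M}t^mB_m)$. By (6), this entire function of $t$ is bounded by $e^{4C_*n|z|}$ on $|t|=2$. At $t=1$ it therefore differs from its Taylor polynomial by at most $2^{-M}e^{4C_*n|z|}$. Altogether,
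$$\Big|\mathbb E[e^{nH_z};\mathcal G]-\exp\sum_{m\le M}B_m\Big|\le C2^{-M}e^{Cn|z|}.$$
The exponential on the left has modulus at least $e^{-4C_*n|z|}$. For $|z|<c$ the relative error is thus $O(e^{-cn})$. Dividing by $\mathbb P(\mathcal G)$ and using (6) completes the proof. $\square$

PROOF OF LEMMA 2.2. We have $\mathbb E\,\Gamma^{\otimes A}=\sum_{B\subset A}\eta^{\otimes(A\setminus B)}\otimes\mathbb E\,Y^{\otimes B}$. Sort the diagrams in (H1) by their set of isolated labels. By (H2) and induction on $|A|$, it follows that $\mathbb E\,Y^{\otimes A}$ is the sum of $N^{-|d|}\nu_d$ over the full diagrams.

Now sort the full diagrams by the partition of $\{1,\ldots,r\}$ into components that they induce after contraction. By (H2), the joint moment of our variables is the sum over partitions of the products of the sums in the statement. The same holds for every subfamily, and this relation characterizes cumulants.

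A full diagram on $m$ labels has at least $m/2$ arrows, and a connected graph on $r$ points has at least $r-1$ edges. By (H3),
$$\|\mathbb E\,Y^{\otimes m}\|\le2^m\sum_{a\ge m/2}(33m/n)^a,$$
which is the first bound in (4). The second follows from Markov's inequality, with $m$ a small multiple of $\varepsilon^2n$. $\square$

**3. Application to the particle models.** In the genetic model let $\rho_t=Z^N_t/Z_t$. In the Fleming–Viot model we randomize this weight. Let $\mathsf e_1,\mathsf e_2,\ldots$ be independent standard exponential variables, independent of the particles, and put
$$\rho_t=Z_t^{-1}\exp\Big(-\frac{\mathsf e_1+\cdots+\mathsf e_{J_t}}{N-1}\Big).$$
On $\{J_t<\infty\}$, for complex $k$ with $\mathrm{Re}\,k>1-N$, we have
$$\mathbb E[\rho_t^k\mid\xi]=Z_t^{-k}\Big(1+\frac k{N-1}\Big)^{-J_t}.\tag{7}$$

LEMMA 3.1. *In both models and for both starts, $\Gamma=\rho_T\,\eta^N_T$ and $\eta=\eta_T$ satisfy* (H1)–(H3). *For the independent start, the sum of $\nu_d(\varphi^{\otimes2})$ over the diagrams with two labels and one arrow is $\sigma^2$ in the genetic model and $\sigma^2+\alpha^2L$ in the Fleming–Viot model.*

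We first deduce Theorem 1.1 and its corollary from this lemma.

PROOF OF THEOREM 1.1. Here $H_z=z_1\log\rho_T+z_2V$. By Proposition 2.1 and Schwarz's lemma, $|\mathbb E[e^{nH_z};\mathcal G]|\ge\frac12e^{-Cn|z|}$. We claim that
$$\mathbb P(\mathcal E^c)\le C\,\mathbb P(\mathcal G^c),\qquad\mathbb E\big[|e^{nH_z}|^2;\mathcal E\cup\mathcal G\big]\le Ce^{Cn|z|}.\tag{8}$$
Given (8), the Cauchy–Schwarz inequality shows that replacing $\mathcal G$ by $\mathcal E$ causes a relative error $O(e^{-cn})$ for $|z|<c$. In the genetic model, (8) is clear and $\log\rho_T=U$, so the proof is complete.

Consider the Fleming–Viot model, and recall that $L\le\Theta=N/n$. If $U<-1$, then $J_T\ge(L+1)(N-1)$. If $U>1$, then $J_T\le(L-1)N$. A sum of standard exponential variables lies on either side of its mean with probability at least $c$. Hence, given $\mathcal E^c$, we have $|\log\rho_T|\ge1/2$ with probability at least $c$, and then $\mathcal G$ fails. This is the first bound in (8). On $\mathcal E$, formula (7) gives
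$$\mathbb E[\rho_T^k\mid\xi]\le\exp\big(C|k|+Ck^2(L+1)/N\big)\le e^{C|k|}$$
for real $|k|\le n/4$. This gives the second bound.

It remains to remove the randomization. Define $\hat z_1$ by
$$1+n\hat z_1/(N-1)=(1-1/N)^{-nz_1}.$$
With $x=1/n$, this reads
$$\hat z_1=(\Theta-x)\Big(\exp\Big(-\frac{z_1}x\log\Big(1-\frac x\Theta\Big)\Big)-1\Big)=z_1+\frac{\vartheta(z_1,x)}\Theta .$$
Since $\Theta\ge1$, the function $\vartheta$ is holomorphic and bounded by an absolute constant for $|z_1|,|x|\le1/2$. Also $\vartheta(0,x)=0$ and $\vartheta(z_1,0)=z_1^2/2+O(z_1^3)$. By (7),
$$\mathbb E[e^{n(z_1U+z_2V)};\mathcal E]=e^{-n\vartheta L/\Theta}\;\mathbb E[e^{nH_{(\hat z_1,z_2)}};\mathcal E].\tag{9}$$
Insert the expansion already obtained and apply Taylor's formula in $x$. As $L/\Theta\le1$, we get (2) with absolute constants. $\square$

We use Esseen's smoothing inequality [22, Chapter V]. Let $F$ be a distribution function. Let $G$ have bounded variation, a bounded derivative and the same limits as $F$ at $\pm\infty$. Then their Fourier–Stieltjes transforms satisfy, for every $b>0$,
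$$\|F-G\|\le C\int_{-b}^b|\widehat F(u)-\widehat G(u)|\,\frac{du}{|u|}+\frac{C\|G'\|}b.\tag{10}$$

PROOF OF COROLLARY 1.2. By Proposition 2.1, Lemma 3.1 and (9), the second derivative of $\Lambda_0$ at $0$ in the direction $(\alpha,\beta)$ is $s^2=\sigma^2/\Theta$. In particular $s\le C$. Put $\Delta=s^3\sqrt n=\sigma^3\sqrt N/\Theta^2$. We may assume that $\Delta$, and hence $n$, is large.

Take $q=0$ and $z=iu(\alpha,\beta)/(s\sqrt n)$ in (2). The remainder vanishes at $z=0$, so it is $O(|z|)$. For $|u|\le c\Delta$ we get
$$\log\mathbb E[e^{iu\sqrt NW/\sigma}\mid\mathcal E]=-u^2/2+O\big((|u|+|u|^3)/\Delta\big).$$
If $c$ is small, this characteristic function is within $C\Delta^{-1}(|u|+|u|^3)e^{-u^2/4}$ of $e^{-u^2/2}$. Apply (10) with $b=c\Delta$, and note that $\mathbb P(\mathcal E^c)\le C/\Delta$. $\square$

To prove Lemma 3.1 we must construct the diagrams. We use two kinds of *layers* of signed arrows on a set of $m\le N$ labels.

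- In a *sampling layer*, each label $i$ emits at most one arrow, towards a label $j<i$ that emits no copy arrow. It is either a *copy* arrow with sign $+$ or an *idle* arrow with sign $-$.
- In an *initial layer*, each label emits at most one copy arrow, with sign $-$, and a finite sequence of idle arrows, with sign $+$. All of them point to smaller labels.

A layer acts on configurations by executing its copy arrows, $x^i\leftarrow x^j$, in increasing order of $i$. Give each arrow the weight $\pm h$ according to its sign, and each layer the product of these weights. Let $D(h)$ and $D'(h)$ be the weighted sums of the sampling layers and of the initial layers. For every empirical measure $\mu$ of $N$ points,
$$\mu^{\otimes m}=\mu^{\odot m}D(1/N),\qquad\mu^{\odot m}=\mu^{\otimes m}D'(1/N).\tag{11}$$

To see this, let $h=1/N$. The coincidences among $m$ independent uniform indices form a given partition with $p$ blocks with probability $h^{m-p}\prod_{l<p}(1-lh)$. Let each label that is not the least in its block copy the least one. Expanding the product gives the idle arrows, and this proves the first identity.

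For the second, Möbius inversion gives a partition the weight
$$\prod_{l<m}(1-lh)^{-1}\prod_B(-h)^{|B|-1}(|B|-1)!,$$
where $B$ runs over its blocks. The factor $(|B|-1)!$ counts the ways in which each label of $B$ other than the least can choose a smaller label of $B$. The geometric series give the idle arrows.

Next we define semigroups of kernels on $m$-tuples. In the genetic model let
$$R_{t,t+1}(h)=D(h)\,\overline Q_{t,t+1}^{\otimes m}.$$
In the Fleming–Viot model let $\mathbb E^{(m)}_x$ refer to the system with $m$ particles started at $x$, and put
$$R_{s,t}(h)F(x)=\Big(\frac{Z_s}{Z_t}\Big)^m\,\mathbb E^{(m)}_x\Big[\Big(\frac{(m-1)h}{1+(m-1)h}\Big)^{J_{t-s}}F(\xi_{t-s});\ J_{t-s}<\infty\Big].\tag{12}$$
For $m=1$ this means $R_{s,t}=\overline Q_{s,t}$. In both models, if the system is alive at time $s$, then
$$\mathbb E\big[(\rho_t/\rho_s)^m(\eta^N_t)^{\odot m}\,\big|\,\xi_s\big]=(\eta^N_s)^{\odot m}R_{s,t}(1/N).\tag{13}$$
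In the genetic model with $t=s+1$, the left side is $(\eta^N_s\overline Q_{s,s+1})^{\otimes m}$, so (13) follows from (11) and induction. In the Fleming–Viot model it follows from (7) and Lemma A.1.

PROOF OF LEMMA 3.1. With $h=1/N$, formulas (11) and (13) give
$$\mathbb E\,\Gamma^{\otimes m}=\eta_0^{\otimes m}D'(h)\,R_{0,T}(h)\,D(h).\tag{14}$$
For the independent start, the factor $D'(h)$ is omitted, and so are the initial layers below.

*Genetic model.* A diagram consists of an initial layer and one sampling layer at each time $0,\ldots,T$. The corresponding term of (14) is $h^{|d|}\nu_d$. This gives (H1). Labels in different components evolve independently, and the constraints on arrows involve only labels that are joined. This gives (H2).

The copy arrows emitted by a label cut its trajectory into *lives*. Integrate out the lives created by copy arrows, in reverse order of creation. When the turn of a life comes, no remaining life depends on it. If it lasts from $s$ to $t$, it therefore contributes at most $\|\overline Q_{s,t}1\|\le\kappa_s$. Each original life then contributes $\eta_0\overline Q_{0,t}(1)=1$. Hence $\|\nu_d\|$ is at most the product of the numbers $\kappa_s$ over the arrows of $d$, where $s$ is the time of the arrow.

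A diagram is determined by the word of arrows emitted by each label. There are at most $2^{a+m}$ ways to share $a$ letters among $m$ words. The choices of type, time and target for one letter have total weight at most $4m\Theta$. This gives (H3).

*Fleming–Viot model.* A diagram consists of an initial layer, a final sampling layer and, for each label $i$, a finite sequence of *jump* arrows from $i$, with sign $+$. Each jump arrow is followed by a finite sequence of idle arrows from $i$ to other labels, with sign $-$.

To define $\nu_d$, draw the $m$ positions independently from $\eta_0$ and apply the initial layer. Let the labels move independently, and at its $l$th death let $i$ jump onto the target of its $l$th jump arrow. Keep only the event $\Omega_d$ that, up to time $T$, each label dies exactly as many times as it has jump arrows. Apply the final layer. Then $\nu_d$ is the law of the result on $\Omega_d$, multiplied by $Z_T^{-m}$ and by the product of the signs.

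In (12), each choice of target has probability $1/(m-1)$. So each jump onto a given target has weight
$$\frac h{1+(m-1)h}=h\sum_{l\ge0}\big(-(m-1)h\big)^l,$$
which is the total weight of a jump arrow with its idle arrows. Thus (14) gives (H1), and (H2) holds as before. Lemma A.2 shows that $\|\nu_d\|\le(e\Theta)^{|d|}$. There are six types of arrows, so there are at most $2^{a+m}(6m)^a$ diagrams with $a$ arrows. Since $12e<33$, we obtain (H3), and with it the absolute convergence of the series in (H1).

*Two labels and one arrow.* A sampling layer at time $s$ contributes $\eta_s((\overline Q_{s,T}\varphi)^2)-\alpha^2$. Each of the two possible jump arrows contributes $-\int_0^T\eta_s((\overline Q_{s,T}\varphi)^2)\,dZ_s/Z_s$. Since $\eta_s\overline Q_{s,T}(\varphi)=\alpha$, the last assertion follows. $\square$

**4. Expansions that are uniform in time.** In this section we assume (S), and constants have the dependence allowed in Theorem 1.3. We may take $N$ large. A quantity is *negligible* if it is $O(N^{-p})$ for every $p$.

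Call a configuration at time $s$ *good* if its empirical measure $\mu$ satisfies $\mu(\overline Q_{s,T}1)\ge\delta$. Then $\delta/K\le\mu(\overline Q_{s,t}1)\le K$ for all $t\in[s,T]$. Restart the model from this configuration, with horizon $t$. By (S) and (1), its parameter $\Theta'$ and its normalized flow $\mu_t$ satisfy
$$\Theta'\le C(1+t-s),\qquad\|\mu_t-\eta_t\|\le K^2\delta^{-1}e^{-\lambda(t-s)}.\tag{15}$$

Let $w=\lceil\log^2N\rceil$. If $T\le2w$, put $s=0$ and $\mathbb P'=\mathbb P$. Otherwise put $s=T-w$, and let $\mathbb P'$ be the law of the system restarted at time $s$ from any good configuration. In both cases Theorem 1.1 and (4) apply under $\mathbb P'$, with an effective size $n'$ between $cN/\log^2N$ and $N$. The next lemma shows that the moments of fixed order suffer no logarithmic loss, and that they forget the configuration.

LEMMA 4.1. *There are measures $\eta^{k,a}$ as in Theorem* 1.3(b), *not depending on the good configuration, such that for all $k$ and $q$,*
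$$\Big\|\mathbb E'(\eta^N_T)^{\odot k}-\sum_{a\le q}N^{-a}\eta^{k,a}\Big\|\le CN^{-q-1}.$$

LEMMA 4.2. *Suppose that $\mathrm{Var}_{\eta_T}(f)\ge\varsigma^2$. Then $\mathbb E'e^{ivNV}$ is negligible, uniformly for $N^{-1/2}\log N\le|v|\le1$. The range extends to $|v|\le\pi$ if $f$ is an indicator function, and to all $|v|\ge1$ under Cramér's condition.*

PROOF OF THEOREM 1.3. (a) It suffices to take $\delta=1/2$. Choose an integer $\ell$ with $2K^3e^{-\lambda\ell}\le1/4$. Suppose that the configuration at time $t-\ell$ is good. Since $\eta_t(\overline Q_{t,T}1)=1$, (15) gives $\mu_t(\overline Q_{t,T}1)\ge3/4$. By (4) for the restarted model, the configuration at time $t$ is then good with probability at least $1-Ce^{-cN}$. For $t<\ell$ the same bound follows directly from (4). A union bound proves (a).

(b) Average Lemma 4.1 over the configuration at time $s$.

(c) By the same averaging, it is enough to work under $\mathbb P'$. Let $\mathcal E'$ be the event of Theorem 1.1 for this law. Its complement has negligible probability.

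By (11), $V^k=(\eta^N_T)^{\odot k}D(1/N)(\bar f^{\otimes k})$. So Lemma 4.1 expands all moments of $V$. The $r$th cumulant of $V$ under $\mathbb P'(\cdot\mid\mathcal E')$ therefore has an asymptotic expansion $\sum_a\chi_{r,a}N^{-a}$, with $|\chi_{r,a}|\le C$ and with uniform remainders. The coefficients depend neither on $N$ nor on the configuration. For fixed $T$ and large $N$ we have $\mathbb P'=\mathbb P$. Theorem 1.1 then shows that
$$\chi_{1,0}=0,\qquad\chi_{2,1}=\sigma^2,\qquad\chi_{r,a}=0\quad\text{for }a<r-1.$$
In particular $\varsigma^2\le\sigma^2\le C$, where the lower bound comes from (3).

Now apply Theorem 1.1 under $\mathbb P'$. Up to a linear term due to the centering, $\log\mathbb E'[e^{n'z_2V}\mid\mathcal E']$ is holomorphic and bounded by $CN$ on $|z_2|<c$. Take $z_2=iu\sqrt N/n'$ with $|u|\le\log N$, so that $|z_2|\le CN^{-1/2}\log^3N$. Taylor's formula to degree $q+2$ gives
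$$\log\mathbb E'[e^{iu\sqrt NV}\mid\mathcal E']=-\frac{\sigma^2u^2}2+\sum_{j=1}^qN^{-j/2}\sum_{2a-r=j}\chi_{r,a}\frac{(iu)^r}{r!}+O(N^{-(q+1)/2}\log^CN).$$
The inner sums involve only $1\le r\le j+2$. Exponentiating, we find that for $|u|\le\log N$,
$$\mathbb E'e^{iu\sqrt NV}=e^{-\sigma^2u^2/2}\Big(1+\sum_{j=1}^qN^{-j/2}\widetilde P_j(iu)\Big)+O(N^{-(q+1)/2}\log^CN).\tag{16}$$
Here the $\widetilde P_j$ are real polynomials without constant term, with bounded degrees and coefficients. We define the $P_j$ by requiring the main term to be the Fourier–Stieltjes transform of $\Phi_q(\cdot/\sigma)$.

Use (16) at order $q+1$ in (10). Take $b=\sqrt N$ if $q=0$, and $b=N^{q+1}$ under Cramér's condition. For $|u|\le N^{-q-1}$, the two transforms differ by at most $C\sqrt N|u|$. For $N^{-q-1}\le|u|\le\log N$ we have (16). The range $\log N\le|u|\le b$ gives a negligible contribution by Lemma 4.2. The distance to $\Phi_{q+1}$ is thus $O(N^{-(q+2)/2}\log^CN+1/b)$. Since $\|\Phi_{q+1}-\Phi_q\|\le CN^{-(q+1)/2}$, this proves (c).

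(d) Use the same estimates in the Fourier inversion formula on $|u|\le\pi\sqrt N$. $\square$

PROOF OF LEMMA 4.1. *Step 1: $m$ replicas.* Fix $m$. For a complex measure $\nu$ of mass one, let
$$\Psi_{t,t'}(\nu)=\frac{\nu R_{t,t'}(h)}{\nu R_{t,t'}(h)(1)}.$$
We have $R_{t,t'}(0)=\overline Q_{t,t'}^{\otimes m}$. On time intervals of bounded length, $R_{t,t'}(h)$ is holomorphic near $h=0$ and equals $R_{t,t'}(0)+O(|h|)$ in norm.

Let $\varepsilon>0$. By (S) we can choose an integer $\ell$, and then $h_0>0$, such that for $\ell\le t'-t\le2\ell$ and complex $|h|\le h_0$,
$$R_{t,t'}(h)=u\otimes\eta_{t'}^{\otimes m}+S,\qquad u=(\overline Q_{t,t'}1)^{\otimes m},\qquad\|S\|\le\varepsilon .$$
Here $\|u\|\le K^m$ and $\eta_t^{\otimes m}(u)=1$. Moreover,
$$\Psi_{t,t'}(\nu)-\eta_{t'}^{\otimes m}=\frac{\nu S-\nu S(1)\,\eta_{t'}^{\otimes m}}{\nu(u)+\nu S(1)}.$$
Let $\mathcal B_t$ be the set of complex measures of mass one within distance $K^{-m}/4$ of $\eta_t^{\otimes m}$. On $\mathcal B_t$ we have $|\nu(u)-1|\le1/4$. So for small $\varepsilon$, the map $\Psi_{t,t'}$ sends $\mathcal B_t$ into $\mathcal B_{t'}$ with Lipschitz constant at most $1/2$. If $\mu$ comes from a good configuration at time $t$, then $\mu^{\odot m}(u)\ge(\delta/K)^m-C/N$. For small $\varepsilon$, the measure $\mu^{\odot m}$ is therefore also sent into $\mathcal B_{t'}$.

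Cut the time axis into intervals with lengths in $[\ell,2\ell]$. We find that
$$\psi_m(h)=\Psi_{0,T}(\eta_0^{\otimes m})$$
is holomorphic and bounded by $C$ on $|h|\le h_0$. If $T<\ell$, this is immediate for small $h_0$. If $T>2w$, the contraction also shows that $\Psi_{s,T}(\mu^{\odot m})$ is within $Ce^{-cw}$ of $\psi_m(h)$, and this is negligible.

Let $\rho$ be the weight $\rho_T$ of the model with law $\mathbb P'$. Let $\mathsf F=(\eta^N_T)^{\odot k}(F)$, with $F$ real and $\|F\|\le1$. By (13), for every fixed $m\ge k$,
$$\frac{\mathbb E'[\rho^m\mathsf F]}{\mathbb E'[\rho^m]}=\psi_m(1/N)(F\otimes1)+\text{a negligible term}.\tag{17}$$

*Step 2: extrapolation to $m=0$.* For real $x$ put
$$\phi(x)=\frac{\mathbb E'[\rho^x\mathsf F;\ |\rho-1|\le1/2]}{\mathbb E'[\rho^x;\ |\rho-1|\le1/2]}.$$
By (4) and the Cauchy–Schwarz inequality, $\phi(0)$ equals $\mathbb E'\mathsf F$ and $\phi(m)$ equals the left side of (17), up to negligible terms.

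Let $p=4(q+1)$. The derivative $\phi^{(p)}(x)$ is the joint cumulant of $\mathsf F$ and $p$ copies of $\log\rho$ under the tilted law that defines $\phi(x)$. For $0\le x\le k+p$, this law has a bounded density with respect to $\mathbb P'$. Hölder's inequality and (4) give
$$|\phi^{(p)}(x)|\le C\,\mathbb E'|\rho-1|^p\le C(n')^{-p/2}\le CN^{-q-1}.$$
Lagrange interpolation at the nodes $k,\ldots,k+p-1$ now yields
$$\mathbb E'\mathsf F=\sum_{m=k}^{k+p-1}c_m\,\psi_m(1/N)(F\otimes1)+O(N^{-q-1}),$$
where the numbers $c_m$ depend only on $k,p$ and add up to one. Expand the bounded holomorphic functions $\psi_m$ at $0$, where they equal $\eta_T^{\otimes m}$. This gives the measures $\eta^{k,a}$. They do not depend on $q$, by uniqueness of asymptotic expansions for fixed $T$. $\square$

PROOF OF LEMMA 4.2. Fix $\varepsilon>0$ and $v$. We claim that there is a $\sigma$-field with the following property, outside one of its events whose probability is negligible uniformly in $v$.

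(I) Given the $\sigma$-field, $NV$ is a constant plus a sum of at least $cN$ independent variables $\bar f(\xi^j_T)$. The conditional laws $\mu_j$ of these $\xi_T^j$ satisfy $|\mu_j(g)-\eta_T(g)|\le\varepsilon$ for $g=\bar f,\ \bar f^2,\ e^{ivf}$.

By (4) and (15), if $T-t$ and $\|g\|$ are bounded and $\varepsilon'>0$ is fixed, then
$$\mathbb P'\big(|\eta^N_t(g)-\eta_t(g)|>\varepsilon'\big)\quad\text{is negligible}.\tag{18}$$
In the genetic model, (I) is trivial if $T=0$. Otherwise we condition on $\xi_{T-1}$ and apply (18) to $\overline Q_{T-1,T}(g)$ and $\overline Q_{T-1,T}(1)$. For the Fleming–Viot model, (I) is Lemma A.3.

Take $\varepsilon$ so small that $\mathrm{Var}_{\mu_j}(f)\ge\varsigma^2/2$. Since $\cos x\le1-2x^2/\pi^2$ for $|x|\le\pi$, and $\mathrm{osc}(f)\le1$, symmetrization gives
$$|\mu_j(e^{ivf})|^2\le1-2\varsigma^2v^2/\pi^2\qquad\text{for }|v|\le\pi .$$
Under Cramér's condition we also take $\varepsilon\le\omega/2$, so that $|\mu_j(e^{ivf})|\le1-\omega/2$ if $|v|\ge1$. Multiplying over $j$ proves the lemma. $\square$

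PROOF OF COROLLARY 1.4. Constants now depend on $\mathcal D$ and $\eta_0$. Exit times of Brownian motion from open sets have no atoms. The Dirichlet semigroup is compact and irreducible on $\mathbb L_2(\mathcal D)$, and $Q_{0,1}$ has a bounded density. So the normalized ground state $\phi_1$ is positive and bounded, and for some $\lambda>0$,
$$\|e^{\lambda_1t}Q_{0,t}g-\langle\phi_1,g\rangle\phi_1\|\le Ce^{-\lambda t}\|g\|,\qquad e^{\lambda_1t}Q_{0,t}1\ge\phi_1/\|\phi_1\|.$$
It follows that $c\le e^{\lambda_1t}Z_t\le C$ and $|\langle\phi_1,g-\eta_t(g)\rangle|\le Ce^{-\lambda t}\|g\|$. This gives (S), and also $\overline Q_{s,T}1\ge c\phi_1^2$.

Let $\partial\mathcal D$ be smooth. It is known that the jumps then never accumulate, and that the probability of every Borel set of configurations converges to its stationary value [3, 16]. By Hopf's lemma there are $b,B>0$ such that
$$e^{\phi_1^2}\,\tfrac12\Delta e^{-\phi_1^2}=-|\nabla\phi_1|^2+2\phi_1^2(\lambda_1+|\nabla\phi_1|^2)\le-2b+B\phi_1^2 .$$
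The process $\mathcal V_t=\exp(-N\eta^N_t(\phi_1^2))$ decreases at each jump, because $\phi_1=0$ on $\partial\mathcal D$. Between jumps its drift is at most $-bN\mathcal V_t+CNe^{-bN/B}$. Hence
$$\mathbb E\mathcal V_t\le\mathbb E\mathcal V_0+Ce^{-bN/B}\le Ce^{-cN}$$
for all $t$. Markov's inequality gives $\pi_N\le Ce^{-cN}$ for small $\delta$.

Finally, take $\eta_0=\eta_\infty$, so that $\eta_T=\eta_\infty$ and $Z_t=e^{-\lambda_1t}$. Let $T\to\infty$ in (c) and (d), along a sequence on which the bounded coefficients of all the $P_j$ converge. Formula (3) converges to the stated variance. $\square$

## APPENDIX

**A.1. A moment duality.** The weighted $m$-point marginals of the $N$-particle system are given exactly by the $m$-particle system.

LEMMA A.1. *Let $1\le m\le N$ and $\epsilon=1/(N+m-1)$. For a fixed start and bounded $F$,*
$$\mathbb E\big[((N-1)\epsilon)^{J_T}(\eta^N_T)^{\odot m}(F)\big]=\int\eta_0^{\odot m}(dx)\ \mathbb E^{(m)}_x\big[((m-1)\epsilon)^{J_T}F(\xi_T)\big],$$
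*where both integrands are zero on $\{J_T=\infty\}$.*

PROOF. Let $F_t(x)$ be the expectation on the right with horizon $T-t$. Then $\|F_t\|\le\|F\|$. Set
$$S_t=((N-1)\epsilon)^{J_t}\sum_{\mathbf a}F_t(\xi^{\mathbf a}_t),$$
where $\mathbf a$ runs over the $m$-tuples of distinct indices. Let $\tau$ be the time of the first death. Almost surely only one particle dies at $\tau$; call it $i$. On $\{\tau\le T\}$, let $\xi^{i\to j}$ be the configuration after a jump of $i$ onto $j$, and put
$$\Sigma_1=\sum_{\mathbf a\not\ni i}F_\tau(\xi_\tau^{\mathbf a}),\qquad\Sigma_2=\sum_{j\ne i}\ \sum_{\mathbf a\ni i,j}F_\tau\big((\xi^{i\to j})^{\mathbf a}\big).$$
Up to time $\tau$, each tuple $\mathbf a$ evolves as an $m$-particle system. Apply the strong Markov property at $\tau\wedge T$ to each tuple and sum. This gives
$$S_0=\mathbb E[S_T;\tau>T]+\mathbb E[\Sigma_1+\epsilon\Sigma_2;\tau\le T].$$

Now average $S_\tau$ over the target $j$ chosen in the $N$-particle system. Substituting $j$ for $i$ maps the pairs $(j,\mathbf a)$ with $i\in\mathbf a$, $j\notin\mathbf a$ bijectively onto those with $j\in\mathbf a$, $i\notin\mathbf a$. These pairs therefore contribute $m\Sigma_1$ in total, and the average is
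$$(N-1)\epsilon\Big(\Sigma_1+\frac{m\Sigma_1+\Sigma_2}{N-1}\Big)=\Sigma_1+\epsilon\Sigma_2 .$$
So $\mathbb ES_{\tau\wedge T}=S_0$. By induction the same holds at the $l$th jump time. Let $l\to\infty$. On $\{J_T=\infty\}$ the weight $((N-1)\epsilon)^l$ tends to zero, and bounded convergence concludes the proof. $\square$

**A.2. The mass of a diagram.**

LEMMA A.2. *Every Fleming–Viot diagram on $m$ labels satisfies $\mathbb P(\Omega_d)\le Z_T^m(e\Theta)^{|d|}$.*

PROOF. Say that a time $t$ has *level* $b$ if $e^{-b-1}<Z_t\le e^{-b}$. Let $t_b$ be the first such time, so that $Z_{t_b}=e^{-b}$. Prescribe a level for each jump arrow, and let $\Omega'\subset\Omega_d$ be the event that the jumps occur at these levels.

The jumps of a label cut its trajectory into lives. Give each life a deadline $u$. It is $t_b$ if the life ends with a jump of prescribed level $b$, and $T$ if it is the last life of its label. A life that begins at a time $t$ of level $b$, from any position, lasts beyond its deadline with probability at most
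$$\beta_*=\kappa^{(b)}e^{b+1}Z_u.$$
Indeed, if $u>t$, then $Q_{t,u}1\le\kappa_tZ_u/Z_t\le\beta_*$. If $u\le t$, then $\beta_*\ge1$.

Attach a factor to each life. Before the life begins, the factor is its constant $\beta_*$. Afterwards it is the conditional probability, given its own past, that the life lasts beyond its deadline. Take the product of all the factors, and set it to zero at the first death that violates the prescription.

Between consecutive deaths the particles move independently. By the strong Markov property, the conditional mean of the product is therefore preserved from one death to the next, or to time $T$. A prescribed birth cannot increase the product. At time $T$ it equals one almost surely on $\Omega'$. So $\mathbb P(\Omega')$ is at most the initial mean of the product.

In this mean, a first life with deadline $u$ contributes $Z_u$, or at most $\kappa_0Z_u$ if its label emits an initial copy arrow. Each jump of level $b$ pairs the factor $Z_{t_b}=e^{-b}$ of the life that it ends with the factor $\kappa^{(b)}e^{b+1}$ of the next life. Each last life leaves a factor $Z_T$. If there are $l$ initial copy arrows, we obtain
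$$\mathbb P(\Omega')\le Z_T^m\,\kappa_0^{\,l}\prod_{\text{jump arrows}}e\,\kappa^{(b)}.$$
Sum over the levels and use $\kappa_0\le\Theta$. $\square$

**A.3. Particles that do not interact.**

LEMMA A.3. *Property* (I) *in the proof of Lemma* 4.2 *holds for the Fleming–Viot model.*

PROOF. Choose an integer $\ell\geq1$ with $2Ke^{-\lambda\ell}\le\varepsilon$.

Suppose first that $T\ge\ell$. Put $t=T-\ell$ and condition on $\xi_t$. By (18), we may assume that $\eta^N_t(\overline Q_{t,T}1)\ge3/4$. The set
$$I_0=\{j<N:\ \overline Q_{t,T}(1)(\xi^j_t)\ge1/2\}$$
then has at least $N/(4K)-1$ elements. Each particle in $I_0$ survives from $t$ to $T$ with probability at least $K^{-\ell}/2$. By (S), its law at time $T$ given survival is within $\varepsilon$ of $\eta_T$ in total variation norm.

If $T<\ell$, take $t=0$ and $I_0=\{1,\ldots,N-1\}$, and do not condition. The same conclusions hold.

In both cases, Theorem 1.1 on $[t,T]$ provides an integer $J_*\le CN$ such that more than $J_*$ jumps occur in this interval with probability at most $Ce^{-cN}$.

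Construct the system on $[t,T]$ from one independent source of randomness for the motion of each particle, and from independent uniform variables $u_1,u_2,\ldots$ on $\{1,\ldots,N-1\}$. If the $l$th death is that of particle $i$, its target is $u_l$ when $u_l\ne i$, and $N$ otherwise.

Let $I$ be the set of $j\in I_0$ that survive from $t$ to $T$ and do not occur among $u_1,\ldots,u_{J_*}$. Then $|I|$ has mean at least $cN$. It is a function of at most $CN$ independent variables, each of which changes it by at most one. The bounded differences inequality [21] gives $|I|\ge cN/2$ with probability at least $1-Ce^{-cN}$.

Finally, condition on $I$, on the $u_l$ and on the sources of randomness of the particles outside $I$. This determines the event that at most $J_*$ jumps occur. On that event no particle of $I$ is ever a target, so the conditioning also determines the final positions of the particles outside $I$. The particles in $I$ are independent, each conditioned only on its own survival. This is (I). $\square$
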